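\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\kk}{\pmb k}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Generic inverse systems of odd degree]{The minimal resolution determined by a generic Macaulay inverse system of odd degree}
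\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. 13D02, 13E10, 13H10, 60B20.}
\thanks{Keywords: Betti numbers, Boij's conjecture, compressed algebras, Gorenstein rings, Macaulay inverse system, random matrices.}

\begin{abstract}
Let $S$ be a polynomial ring in $d$ variables over a field of characteristic zero, let $\Phi$ be a generic Macaulay inverse system of odd degree $s$, and let $A=S/\ann\Phi$. Boij conjectured that consecutive modules in the minimal resolution of $A$ have no free summand in common. For $s=3$ this follows from Voisin's theorem on Green's conjecture. We treat fixed degrees $s\ge5$ in many variables. Suppose that $s\ge 11$ and that $d$ exceeds a fixed power of $s$. If $d$ is even, then we prove the conjecture, and so determine all the graded Betti numbers of $A$. If $d$ is odd, then we determine all of them except the middle pair, where the conjecture can fail for reasons of parity. For $s=5$, $7$, and $9$, common summands are confined to $O(d^{2/3})$, $O(d^{1/3})$, and $O(1)$ positions in the middle of the resolution. The proof takes $\Phi$ to be Gaussian and treats the Koszul differential of $A$ as a random matrix.
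\end{abstract}

\maketitle

Fix a vector space $U$ of dimension $d$ over a field $\kk$ of characteristic zero, and put $S=\operatorname{Sym}U$. A linear functional $\Phi$ on $S_s$ is a Macaulay inverse system of degree $s$. It determines an Artinian Gorenstein algebra $A=S/\ann\Phi$, and one would like to know the minimal $S$-resolution of $A$ when $\Phi$ is generic. If $s$ is even, then this resolution is Gorenstein-linear, and El Khoury and Kustin have constructed it directly from $\Phi$; see \cite{EK1,EK2,EK3}. The generic resolution for odd $s$ is the second of the projects that they propose in \cite{EK2}. In that case even the Betti numbers are in question. If $s=2n-1$, then the resolution $F$ has
\begin{equation}\label{shape}
F_i=S(-n-i+1)^{b_i}\oplus S(-n-i)^{b_{d-i}}\qquad\text{for }1\le i\le d-1,
\end{equation}
and the Hilbert function determines only the differences $b_i-b_{d+1-i}$. Boij's conjecture \cite[Conj.~3.13]{B}, in the Gorenstein case, asserts that the $b_i$ are as small as these differences allow; that is,
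\begin{equation}\label{boij}
b_i=0\qquad\text{whenever }2i-d-1\ge 0.
\end{equation}

For $s=3$, statement (\ref{boij}) is an Artinian form of Green's conjecture for general curves of genus $d+2$. It follows, by semicontinuity, from the theorems of Voisin \cite{V1,V2}; see also \cite{AFPRW}. Kunte \cite{K} showed that it can fail in characteristic two. Migliore and Mir\'o-Roig \cite[Prop.~3.13 and Rem.~3.14]{MM} proved (\ref{boij}) for $d=4$, and for each fixed even $d$ once $s$ is large enough, by way of the asymptotic theorem of Hirschowitz and Simpson \cite{HS} on general points. They also obtained a partial result for fixed odd $d$. In the opposite regime, which is the regime of Green's conjecture, $s$ is fixed and $d$ is large. There, Boij, De Negri, De Stefani, and Rossi \cite{BDDR} proved that $\ann\Phi$ is generated in degree $n$; in other words, that $b_{d-1}=0$.

The present paper concerns this second regime. We prove that there is an absolute constant $c$ such that, for every odd $s\ge5$,
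\[
b_i=0\qquad\text{whenever }2i-d-1\ \ge\ s^{cs}\,d^{(5-n)/3}.
\]
Consequently, for each $s\ge5$, the resolution is linear for $(\frac12-o(1))d$ steps, which is asymptotically the largest possible number. If $s\ge 11$, then the exponent of $d$ is negative. In that case, once $d$ exceeds a fixed power of $s$, \emph{Boij's conjecture holds for even $d$}, and for odd $d$ it holds at every index other than $i=(d+1)/2$. This index must be excluded; see Example~\ref{parity}.

Here is the plan of the proof. The number $b_i$ is the nullity of a matrix $T$ whose entries are linear in $\Phi$. The size of $T$ is exponential in $d$, whereas $\Phi$ has only polynomially many coefficients. We choose $\Phi$ at random, with a unitarily invariant Gaussian law. Schur's Lemma then makes the expectations of $T^*T$ and $TT^*$ scalar, so the singular values of $T$ should follow the Marchenko--Pastur law. If $2i-d-1\geq 1$, then $T$ has slightly more rows than columns, and the support of this law avoids zero. We show that the approximation is good enough to rule out even a one-dimensional kernel.

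The moment method that we use comes from random matrix theory. The test polynomials, their expansion as sums over reduced pairings, and the use of row and column norms to control coefficient matrices of exponential size are all due to Haagerup and Thorbj\o rnsen \cite{HT}; see also Bai and Yin \cite{BY}. The grouping of pairings into diagrams, and the shape of the bound in Lemma~\ref{key}, are modeled on Feldheim and Sodin \cite{FS}. Their theorems do not apply to $T$, because they require independent entries or independent blocks, and the blocks of $T$ are slices of one symmetric tensor. The new technical work is the estimate which allows for this dependence.

Section~\ref{conv} lists our conventions. The matrix $T$ is described in Section~\ref{maps}, and the test polynomials are recalled in Section~\ref{poly}. The main result is Theorem~\ref{main}; in Section~\ref{mainsec} it is deduced from Lemma~\ref{key}, which is proved in Section~\ref{graphs}. Section~\ref{ex} consists of examples.

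We do not settle the conjecture completely. The following questions are not answered here.

\begin{chunk}
Let $d$ be odd and large compared with $s$. Is $b_{(d+1)/2}$ as small as the parity condition of Example~\ref{parity} permits? The matrix $T$ is square at this index, and our method needs a rectangle.
\end{chunk}

\begin{chunk}
Does (\ref{boij}) hold for all large even $d$ when $s$ is $5$, $7$, or $9$? Theorem~\ref{main} leaves a window of width $O(d^{2/3})$, $O(d^{1/3})$, or $O(1)$, respectively.
\end{chunk}

\begin{chunk}
Our proof is not constructive. Can one exhibit an inverse system which has the generic Betti numbers, and decide in which positive characteristics these numbers persist?
\end{chunk}

\section{Conventions}\label{conv}

\begin{conventions}\label{conventions}
Throughout, $s=2n-1$, $m=n-1\ge2$, and $M=d^m$.
\begin{enumerate}[\rm(a)]
\item A statement holds for \emph{generic} $\Phi$ if it holds on a non-empty Zariski open subset of $S_s^*$.
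\item An \emph{admissible constant} is a function $K$ of $m$ alone which satisfies $1\le K\le m^{cm}$ for some absolute constant $c$. The letter $K$ always denotes an admissible constant, and its value may change from line to line.
\item For $z,w\in\mathbb C^d$, put $\langle z,w\rangle=\sum z_a\bar w_a$. A \emph{Gaussian vector} $z\in\mathbb C^d$ has independent standard complex Gaussian coordinates. Thus $\EE|z|^{2t}=(d+t-1)!/(d-1)!$.
\item We use Wick's formula. Consider a product of linear forms in a Gaussian vector and of conjugates of such forms. Its expectation is the sum, over all bijections between the unconjugated factors and the conjugated factors, of the product of the expectations of the matched pairs.
\item\label{norms} A form $P$ of degree $t$ on $\mathbb C^d$ is identified with the symmetric tensor for which $P(z)=(z^{\otimes t})^{\rm T}P$, and $|P|$ is the Euclidean norm of this tensor. Symmetrization is an orthogonal projection, so $|PQ|\le|P||Q|$. If $z$ is Gaussian, then $\EE\,|z|^2|P(z)|^2=(d+t)\,t!\,|P|^2$.
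\item The operator norm of $X$ is $\|X\|$. The adjoint of $X$ is $X^*$.
\end{enumerate}
\end{conventions}

\begin{summary}
If $\Phi$ is generic, then $A=S/\ann\Phi$ is compressed \cite{I}; that is, $A_j=S_j$ for $j\le m$. For $1\le i\le d$, put
\[
b_i=\dim_{\kk}\Tor_i^S(A,\kk)_{i+m}.
\]
The minimal resolution $F$ of $A$ is self-dual, with $F_0=S$ and $F_d=S(-s-d)$. The ideal $\ann\Phi$ begins in degree $n$. It follows that $F$ has the form (\ref{shape}) and that $b_d=0$.
\end{summary}

\section{The coordinate-free and Hermitian versions of $T$}\label{maps}

\begin{data}\label{data1}
Let $\kappa:\ext^iU\otimes S_j\to\ext^{i-1}U\otimes S_{j+1}$ be the Koszul differential. For $1\le i\le d$, define
\[
E_i=(\ext^iU\otimes S_m)/\ker\kappa .
\]
This is the Schur module of the hook $(n,1^{i-1})$. It is an irreducible representation of $\operatorname{GL}(U)$ (see \cite[Ch.~2]{W}), of dimension
\[
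e_i=\frac{(d+m)!}{(m+i)\,m!\,(i-1)!\,(d-i)!}.
\]
Fix an isomorphism $\ext^dU\cong\kk$. For $\Phi\in S_s^*$, define
\[
\mathfrak t_i(\omega\otimes f,\ \omega'\otimes g)=\Phi\big(fg\cdot\kappa(\omega)\wedge\omega'\big),
\]
where $\omega\in\ext^iU$, $\omega'\in\ext^{d+1-i}U$, and $f,g\in S_m$.
\end{data}

The pairings $\mathfrak t_i$ are Young flattenings of $\Phi$, in the language of \cite{LO}. The following properties are standard.

\begin{observation}\label{basic}
Adopt Data~{\rm\ref{data1}}. In {\rm(b)--(d)}, assume that $A$ is compressed.
\begin{enumerate}[\rm(a)]
\item\label{basic-a} One has $\mathfrak t_i(\theta,\theta')=(-1)^{i-1+i(d-i)}\,\mathfrak t_{d+1-i}(\theta',\theta)$, and $\mathfrak t_i$ induces a linear map $T_i^\Phi:E_i\to E_{d+1-i}^*$.
\item\label{basic-b} The kernel of $T_i^\Phi$ has dimension $b_i$.
\item\label{basic-c} The difference $b_i-b_{d+1-i}$ is equal to
\[
B_i=\frac{(d+1-2i)\,(d+m)!}{(m+i)(m+d+1-i)\,m!\,(i-1)!\,(d-i)!}.
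\]
\item\label{basic-d} If $b_i=0$, then $b_{j}=0$ for $i\le j\le d$.
\end{enumerate}
\end{observation}

\begin{proof}
{\bf(a).} Apply the derivation $\kappa$ to the equation $\omega\wedge\omega'=0$ to obtain the formula. It is clear that $\mathfrak t_i$ kills $\ker\kappa$ in its first argument; the formula shows that it does so in the second argument as well.

\smallskip\noindent{\bf(b).} The number $b_i$ is the dimension of the homology of
\[
\ext^{i+1}U\otimes S_{m-1}\to\ext^iU\otimes S_m\to\ext^{i-1}U\otimes A_n.
\]
The image of the first map is $\ker\kappa$. The functional $\Phi$ embeds $A_n$ in $S_m^*$, and $\ext^{i-1}U$ is dual to $\ext^{d+1-i}U$. With these identifications, the second map is given by $\mathfrak t_i$.

\smallskip\noindent{\bf(c).} By (a), the maps $T^\Phi_i$ and $T^\Phi_{d+1-i}$ have the same rank. Therefore, $b_i-b_{d+1-i}=e_i-e_{d+1-i}=B_i$.

\smallskip\noindent{\bf(d).} If $F_i$ has no generator of degree at most $i+m$, then, by minimality, $F_{i+1}$ has no generator of degree at most $i+1+m$.
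\end{proof}

\begin{data}\label{data2}
Take $\kk=\mathbb C$. Fix $i$, put $\delta=2i-d-1$, and assume that
\begin{equation}\label{range}
1\le\delta\le d/2\qquad\text{and}\qquad d\ge 2m+1.
\end{equation}
\begin{enumerate}[(a)]
\item Choose a basis $x_1,\dots,x_d$ for $U$, and declare the resulting monomial basis of $\ext U$ to be orthonormal. Let $\iota_a$ be contraction with the $a$-th element of the dual basis. For $z\in\mathbb C^d$, put $\iota(z)=\sum z_a\iota_a$ and $u(z)=z^{\otimes m}$. Then $\|\iota(z)\|\le|z|$.
\item Identify both $S_m$ and $S_m^*$ with the space of symmetric tensors, and regard $\mathfrak t_i$ as a map
\[
T^\Phi:\ext^iU\otimes S_m\to\ext^{i-1}U\otimes S_m^*.
\]
Let $H$ be the orthogonal complement of $\ker\kappa$ in the source. Let $H'$ be the subspace of the target which annihilates $\ker\kappa\subseteq\ext^{d+1-i}U\otimes S_m$. Then $T^\Phi$ vanishes on $H^\perp$, its image lies in $H'$, and the map $H\to H'$ is $T_i^\Phi$.
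\item If $\Phi$ is evaluation at $z$, then $T^\Phi$ is
\[
T(z)=\iota(z)\otimes u(z)u(z)^{\rm T}.
\]
\item Put $\lambda=m!\,(d+2m)!/(d+m)!$ and
\[
\alpha=\lambda(m+i),\qquad\alpha'=\lambda(m+d+1-i),\qquad\sigma=\sqrt{\alpha\alpha'}.
\]
\end{enumerate}
\end{data}

The ratio $\alpha/\alpha'$ is $(t+\delta)/(t-\delta)$, where $t=d+2m+1\le2d$. Also, $\lambda\ge d^m$. It follows from (\ref{range}) that
\begin{equation}\label{sizes}
e^{\delta/d}\le\alpha/\alpha'\le3\qquad\text{and}\qquad\sigma\ge d^{m+1}/4.
\end{equation}

\begin{observation}\label{moments}
Adopt Data~{\rm\ref{data2}}. Let $z,z_1,z_2,\dots$ be independent Gaussian vectors.
\begin{enumerate}[\rm(a)]
\item\label{moments-a} The operator $\EE\,T(z)^*T(z)$ is multiplication by $\alpha$ on $H$, and $\EE\,T(z)T(z)^*$ is multiplication by $\alpha'$ on $H'$.
\item\label{moments-b} Let $h\ge1$, let $X_1\cdots X_h$ be an alternating product in which each $X_j$ is $T(z_j)$ or $T(z_j)^*$, and let $v$ and $v'$ be symmetric tensors of order $m$. Then the operator
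\[
Y=(1\otimes v^*)\,X_1\cdots X_h\,(1\otimes v')
\]
between exterior powers of $U$ satisfies
\[
\max\big\{\|\EE\,Y^*Y\|,\ \|\EE\,YY^*\|\big\}\le K\,d\,\sigma^{h-1}|v|^2|v'|^2.
\]
\end{enumerate}
\end{observation}

\begin{proof}
{\bf(a).} The law of $z$ is invariant under the unitary group, which acts irreducibly on $H\cong E_i$ and on $H'\cong E_{d+1-i}^*$. Thus both operators are scalars. Each of them has trace
\[
\binom{d-1}{i-1}\EE|z|^{4m+2}=\frac{(d+2m)!}{(i-1)!\,(d-i)!}.
\]
Divide by $e_i$ and by $e_{d+1-i}$.

\smallskip\noindent{\bf(b).} View $\xi\in\ext^iU\otimes S_m$ as a vector-valued form $\xi(z)$. The expression $v^*u(z)$ is a form of degree $m$ and norm $|v|$. By Conventions~\ref{conventions}.\ref{norms},
\[
\EE\,|(1\otimes v^*)T(z)\xi|^2\le\EE\,|z|^2\,|v^*u(z)|^2\,|\xi(z)|^2\le(d+2m)(2m)!\,|v|^2|\xi|^2.
\]
The same calculation, with $\bar z$ in place of $z$, applies to $T(z)^*$. In either case,
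\[
\|\EE\,X_1^*(1\otimes vv^*)X_1\|\le Kd\,|v|^2.
\]
Now integrate over $z_2,\dots,z_h$ in turn. By (a), these integrations multiply the bound by $\alpha$ and $\alpha'$, alternately. The product of these $h-1$ factors is at most $\sqrt3\,\sigma^{h-1}$. This proves the bound for $Y^*Y$. The operator $Y^*$ has the same form as $Y$, so the other bound follows.
\end{proof}

\section{The polynomials $q_p$ of \cite{HT}}\label{poly}

The construction in this section is that of \cite{HT}. We include the proofs, because our random matrix is not among those which are considered there.

\begin{definition}\label{pairing}
Adopt Data~\ref{data2}, and let $p\ge1$. A \emph{pairing} $\pi$ is a partition of the \emph{positions} $1,\dots,2p$ into $p$ pairs, each of which consists of one odd position and one even position. The pairing is \emph{reduced} if none of its pairs has the form $\{t,t+1\}$. Attach independent Gaussian vectors $z_v$ to the pairs $v$ of $\pi$, write $z_t=z_v$ for $t\in v$, and define
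\[
W(\pi)=\EE\big[T(z_1)^*\,T(z_2)\,T(z_3)^*\cdots T(z_{2p})\big]:H\to H.
\]
\end{definition}

\begin{proposition}\label{test}
Adopt Data~{\rm\ref{data2}}, and suppose that $T_i^\Phi$ is not injective for any $\Phi$. Then, for every even $p\ge2$,
\[
(\alpha/\alpha')^{p/2}\le(2p+1)\dim H+\sigma^{-p}\sum_{\pi\ {\rm reduced}}|\tr W(\pi)|.
\]
\end{proposition}

\begin{proof}
Choose $\Phi$ at random by setting $\Phi(x^\mu)=\sqrt{\mu!}\,g_\mu$ for each monomial $x^\mu$ of degree $s$, where the $g_\mu$ are independent standard complex Gaussians. Then
\[
\EE\,\Phi(P)\overline{\Phi(Q)}=\EE\,P(z)\overline{Q(z)}\qquad\text{for all }P,Q\in S_s.
\]
Write $T=T^\Phi:H\to H'$. The entries of $T$ are linear in $\Phi$, so Wick's formula gives $\EE\,(T^*T)^p=\sum_\pi W(\pi)$, where the sum is over all pairings.

Give the pair $\{t,t+1\}$ the weight $\alpha$ if $t$ is odd, and $\alpha'$ if $t$ is even. Define
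\[
q_p(X)=\sum_J(-1)^{|J|}\,w(J)\,X^{p-|J|},
\]
where $J$ runs over the sets of disjoint pairs $\{t,t+1\}\subseteq\{1,\dots,2p\}$, and $w(J)$ is the product of the weights. By Observation~\ref{moments}.\ref{moments-a}, the sum of the $W(\pi)$ over all $\pi\supseteq J$ is $w(J)\,\EE(T^*T)^{p-|J|}$. Inclusion-exclusion now yields
\begin{equation}\label{reduced}
\EE\,q_p(T^*T)=\sum_{\pi\ {\rm reduced}}W(\pi).
\end{equation}

The polynomial $q_p(t^2)$ is the weighted matching polynomial of a path with $2p$ vertices. Two steps of the usual recurrence for such polynomials give
\[
q_0=1,\qquad q_1=X-\alpha,\qquad q_{p+1}=(X-\alpha-\alpha')q_p-\alpha\alpha'q_{p-1}.
\]
Therefore, $q_p(0)=(-\alpha)^p$ and
\[
q_p(X)=\sigma^p\Big(\mathsf U_p(y)+\sqrt{\alpha'/\alpha}\ \mathsf U_{p-1}(y)\Big),\qquad y=\frac{X-\alpha-\alpha'}{2\sigma},
\]
where the $\mathsf U_p$ are the Chebyshev polynomials of the second kind. If $|y|\le1$, then $|\mathsf U_p(y)|\le p+1$. If $|y|\ge1$ and $p$ is even, then $\mathsf U_p(y)\ge|\mathsf U_{p-1}(y)|$. Thus, for even $p$, one has $q_p\ge-(2p+1)\sigma^p$ on the whole real line. By hypothesis, zero is always an eigenvalue of $T^*T$; hence
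\[
\tr q_p(T^*T)\ge\alpha^p-(2p+1)\sigma^p\dim H.
\]
Take expectations, use (\ref{reduced}), and divide by $\sigma^p$.
\end{proof}

\section{The main theorem}\label{mainsec}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $S$ be a polynomial ring in $d$ variables over a field of characteristic zero, let $s=2n-1\ge5$, and let $\Phi$ be a generic element of $S_s^*$. Then the Betti numbers of $S/\ann\Phi$ satisfy $b_i=0$ for every $i\le d$ with
\[
2i-d-1\ \ge\ s^{cs}\,d^{(5-n)/3}.
\]
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $c'$ such that, if $s\ge11$ is odd, $d\ge s^{c'}$, and $\Phi$ is generic, then
\[
b_i=B_i\quad\text{for }1\le i\le d/2\qquad\text{and}\qquad b_i=0\quad\text{for }i\ge d/2+1,
\]
where $B_i$ is given in Observation~{\rm\ref{basic}.\ref{basic-c}}. In particular, if $d=2h$, then Boij's conjecture holds, and the minimal resolution of $S/\ann\Phi$ has
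\[F_i=\begin{cases}
S(-n-i+1)^{B_i},&\text{if }1\le i<h,\\
S(-n-h+1)^{B_h}\oplus S(-n-h)^{B_h},&\text{if }i=h,\\
S(-n-i)^{B_{d-i}},&\text{if }h<i<d,\\
S(-s-d),&\text{if }i=d.
\end{cases}
\]
\end{corollary}

\begin{proof}
If $s\ge11$, then $n-5\ge s/11$. So $s^{cs}d^{(5-n)/3}\le1$ when $d\ge s^{33c}$. Apply Theorem~\ref{main}, Observation~\ref{basic}.\ref{basic-c}, and (\ref{shape}).
\end{proof}

Theorem~\ref{main} is a consequence of Proposition~\ref{test} and the next estimate, which is the central calculation of the paper.

\begin{lemma}\label{key}
There is an admissible constant $K_0$ such that, in the setting of Data~{\rm\ref{data2}} and for $1\le p\le M$,
\[
\sum_{\pi\ {\rm reduced}}|\tr W(\pi)|\ \le\ 2^dM^3\sigma^p\exp\big(K_0\,p^{3/2}M^{-1/2}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}, given Lemma~{\rm\ref{key}}]
In the monomial bases, the entries of the matrix of $\mathfrak t_i$ are linear forms, with integer coefficients, in the values $\Phi(x^\mu)$. Its generic rank is therefore the same over every field of characteristic zero. By Observation~\ref{basic}.\ref{basic-b}, it suffices to find one complex $\Phi$ for which $T_i^\Phi$ is injective.

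The hypothesis implies that $d>s^{cs}d^{(4-m)/3}$, and hence that $d>s^{6c}$. We take $c$ so large that
\[
s^{cs}\ge80K_0,\qquad d\ge\max\{10,\,2m+1\},\qquad\text{and}\qquad 4M^3\le e^d.
\]
Put $\theta=10K_0\,d^{(4-m)/3}$. Then $\theta\le(2i-d-1)/8\le d/8$. By Observation~\ref{basic}.\ref{basic-d}, we may replace $i$ by the least integer for which $\delta=2i-d-1$ is at least $\theta$. Now $1\le\delta\le\theta+2\le d/2$, so (\ref{range}) holds.

Choose an even integer $p$ with $8d^2/\delta\le p\le10d^2/\delta$. We have $p\le M$; for $m\ge3$ this holds because $d\ge10$, and for $m=2$ it holds because $\delta\ge10$. From (\ref{sizes}) and the inequality $\delta\ge\theta$, we obtain
\[
(\alpha/\alpha')^{p/2}\ge e^{4d}\qquad\text{and}\qquad K_0\,p^{3/2}M^{-1/2}\le d.
\]
Also, $\dim H\le2^dM$. If no $T_i^\Phi$ were injective, then Proposition~\ref{test} and Lemma~\ref{key} would give
\[
e^{4d}\le(2p+1)2^dM+2^dM^3e^d\le4M^3e^{2d}\le e^{3d},
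\]
which is false.
\end{proof}

\section{The graphical description of $W(\pi)$}\label{graphs}

In this section we prove Lemma~\ref{key}. Data~\ref{data2} is in force. There is no reduced pairing when $p=1$, so we assume that $p\ge2$.

\begin{data}\label{graph}
Let $\pi$ be a reduced pairing. Form a directed graph $\Gamma$ whose vertices are the pairs of $\pi$. For each $t$ modulo $2p$, there is one edge, which joins the vertex containing $t$ to the vertex containing $t+1$; it is directed from the even position to the odd position. The edge which joins the positions $2p$ and $1$ is the \emph{closing edge}. The graph $\Gamma$ is connected, and each vertex has two outgoing and two incoming edge-ends. No edge other than the closing edge can be a loop. The formula for $T(z)$ gives
\begin{equation}\label{value}
\tr W(\pi)=\EE\Big[\tr\big(\iota(z_1)^*\iota(z_2)\cdots\iota(z_{2p})\big)\prod_{v\to w}\langle z_v,z_w\rangle^m\Big],
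\end{equation}
where the trace on the right is taken over $\ext^iU$, and the product is taken over the edges of $\Gamma$. We refer to the factors $\iota(z_t)$ and $\iota(z_t)^*$ as \emph{letters}. A \emph{rung} is a set of two non-closing edges which join the same two vertices, regardless of direction.
\end{data}

\begin{observation}\label{ladders}
The vertices and rungs of $\Gamma$ form a disjoint union of paths, which we call \emph{ladders}. {\rm(}A vertex which is in no rung is a ladder.{\rm)} The positions of a ladder with $\ell$ vertices form two intervals of length $\ell$, which we call \emph{arcs}, and $\pi$ matches these arcs either in the same order or in opposite orders. If there are $b$ ladders, then exactly $2b$ edges are not in rungs. We call these edges \emph{links}; they join the end of each arc to the beginning of the next one, cyclically.
\end{observation}

\begin{proof}
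Two edges which join the same two distinct vertices cannot share a position $t$. Indeed, if they did, then $t-1$ and $t+1$ would be paired, although they have the same parity. Hence at most two edges join any two distinct vertices, and a rung uses both positions of each of its vertices. A vertex lies in at most two rungs. A cycle of rungs would use all of the edge-ends at its vertices; so it would be all of $\Gamma$, which is impossible because the closing edge is in no rung. Thus the components are paths. Following the two edges of each rung along a ladder, one obtains two sequences of distinct positions, in which successive terms differ by $1$. These sequences are the arcs. An edge is in a rung exactly when its two positions are successive terms of an arc.
\end{proof}

A ladder can have nearly $p$ vertices, and we cannot afford to lose a constant factor at each of them. For this reason we apply Wick's formula only at the ends of a long ladder, and we use Observation~\ref{moments}.\ref{moments-b} in its interior.

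\begin{definition}\label{wiring}
A ladder $v_1,\dots,v_\ell$ is \emph{short} if $\ell\le4$ and \emph{long} if $\ell\ge5$.
\begin{enumerate}[(a)]
\item Every vertex of a short ladder is an \emph{outer} vertex. In a long ladder, $v_1$ and $v_\ell$ are \emph{outer}, $v_2$ and $v_{\ell-1}$ are \emph{anchors}, and the remaining vertices are \emph{inner}. Let $D$ be the number of rungs in short ladders. Then $D\le3b$. The edges which join two outer vertices are the $2b$ links and the $2D$ edges of these rungs.
\item Replace each edge $v\to w$ which meets an outer vertex by $m$ \emph{strands}, one for each factor $\langle z_v,z_w\rangle$ in (\ref{value}). At an outer vertex $v$, the vector $z_v$ occurs $2m+1$ times: in $2m$ outgoing strands and in the letter $\iota(z_v)$. Likewise, $\bar z_v$ occurs in $2m$ incoming strands and in the letter $\iota(z_v)^*$. A \emph{wiring} is a choice, at each outer vertex $v$, of a bijection between the occurrences of $z_v$ and the occurrences of $\bar z_v$.
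\item A wiring joins the strands and the letters of the outer vertices into \emph{lines}. A \emph{closed} line is a directed closed walk through outer vertices. Any other line has two ends, each of which is at a letter of an outer vertex or at an anchor.
\item Let $\rho(\pi)$ be the least integer $\rho\ge0$ such that every wiring has at most $m(D+\rho+1)$ closed lines.
\end{enumerate}
\end{definition}

\begin{observation}\label{short-cycles}
If $\pi$ has $b$ ladders, then $\rho(\pi)\le\lceil2b/3\rceil$.
\end{observation}

\begin{proof}
At most $m$ closed lines use the closing edge. Consider any other closed line. It has at least two strands, because the edges that it uses are not loops. If it has exactly two, then they belong to the two edges of a rung. Give weight $1/2$ to each strand in a rung of a short ladder, and weight $1/3$ to each strand in a link. Then each closed line which avoids the closing edge has weight at least $1$. The total weight is $mD+2mb/3$.
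\end{proof}

The next observation is a form of the row and column estimate of \cite{HT}.

\begin{observation}\label{rowcol}
Let $w_1,\dots,w_r$ be independent random variables. Consider a product $Z$ of operators between finite-dimensional Hilbert spaces. Assume that, for each $j$, one factor is a function $Y_j$ of $w_j$, and one factor further to the right is a function $Y'_j$ of $w_j$. Assume that all other factors are constant and have norm at most $1$. Then
\[
\|\EE\,Z\|\le\prod_{j=1}^r\|\EE\,Y_jY_j^*\|^{1/2}\,\|\EE\,Y_j'^*Y_j'\|^{1/2}.
\]
\end{observation}

\begin{proof}
Apply the factors from right to left. At each stage, work in the Hilbert space of square integrable vector-valued functions of those $w_j$ for which $Y_j'$ has been applied and $Y_j$ has not. The step $\xi\mapsto Y_j'(w_j)\xi$ introduces the variable $w_j$, and has norm at most $\|\EE\,Y_j'^*Y_j'\|^{1/2}$. The step $\xi\mapsto\EE_{w_j}[Y_j(w_j)\xi]$ removes $w_j$. It is the adjoint of a step of the first kind, so its norm is at most $\|\EE\,Y_jY_j^*\|^{1/2}$. The composition of all of the steps is $\EE\,Z$.
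\end{proof}

\begin{lemma}\label{one}
If $\pi$ is a reduced pairing with $b$ ladders, then
\[
|\tr W(\pi)|\le2^d\,K^b\,\sigma^p\,M^{\rho(\pi)+1-b}.
\]
\end{lemma}

\begin{proof}
We integrate (\ref{value}) over the outer vertices, then over the inner vertices, and finally over the anchors.

\smallskip\noindent{\bf The outer vertices.} There are at most $4b$ of these. Wick's formula produces one term for each wiring, so there are at most $((2m+1)!)^{4b}\le K^b$ terms. Fix a wiring. Its lines contribute as follows.
\begin{itemize}
\item A closed line contributes the factor $d$.
\item A line between anchors with vectors $y$ and $y'$ contributes an inner product, of absolute value at most $|y||y'|$.
\item A line between a letter and an anchor with vector $y$ replaces the letter by $\iota(y)$ or $\iota(y)^*$.
\item A line between two letters replaces them by $\iota_a$ and $\iota_a^*$, and sums over $1\le a\le d$.
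\end{itemize}
The number of lines of the last kind is at most the number $N$ of outer vertices. We expand the corresponding sums and treat separately each of the resulting terms, of which there are at most $d^{N}$.

\smallskip\noindent{\bf The inner vertices.} Consider one arc of a long ladder which has $\ell$ vertices and anchor vectors $y$ and $y'$. Multiply together the letters at the $\ell-4$ inner positions of the arc and the factors $\langle\cdot,\cdot\rangle^m$ of the edges which meet these positions. The result is an operator $Y$ of the form described in Observation~\ref{moments}.\ref{moments-b}, with $h=\ell-4$ and $|v||v'|=|y|^m|y'|^m$. The two arcs of the ladder give two such operators. They depend on the inner vectors of this ladder, and no other factor depends on these vectors. All of the remaining factors in the trace are letters, and each of them has norm at most $1$ after the length of the appropriate anchor vector has been factored out. The trace is taken over a space of dimension at most $2^d$.

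An anchor with vector $y$ contributes $|y|^2$ from its own two letters, $|y|^{2m}$ from the $2m$ lines which end at it, and $|y|^{2m}$ from the two operators $Y$. Therefore, by Observations~\ref{rowcol} and \ref{moments}.\ref{moments-b}, the contribution of the wiring is at most
\[
2^d\cdot M^{D+\rho(\pi)+1}\cdot d^{N}\cdot\prod_{\text{long ladders}}K\,d\,\sigma^{\ell-5}\,|y|^{4m+2}\,|y'|^{4m+2}
\]
in absolute value.

\smallskip\noindent{\bf The anchors.} We have $\EE|y|^{4m+2}\le Kd^{2m+1}$. Distribute the factors $M^D$ and $d^N$ among the ladders, and recall from (\ref{sizes}) that $d^{m+1}\le4\sigma$. A short ladder with $\ell$ vertices receives
\[
M^{\ell-1}d^{\ell}=(d^{m+1})^\ell/M\le K\sigma^\ell/M.
\]
A long ladder with $\ell$ vertices receives at most
\[
d^2\cdot K\,d\,\sigma^{\ell-5}\,d^{4m+2}=K\,\sigma^{\ell-5}(d^{m+1})^5/M\le K\sigma^\ell/M.
\]
The lengths of the ladders add up to $p$, and the assertion follows.
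\end{proof}

It remains to show that pairings with many closed lines are rare.

\begin{lemma}\label{count}
The number of reduced pairings $\pi$ with $b$ ladders and $\rho(\pi)=\rho$ is at most
\[
K^b\binom{p-1}{b-1}\,b^{\,b-\rho}.
\]
\end{lemma}

\begin{proof}
We first select $\rho$ links. Suppose that $\rho\ge1$. Some wiring has more than $m(D+\rho)$ closed lines. At most $m$ of them use the closing edge, and at most $mD$ of them lie entirely in rungs. So more than $m(\rho-1)$ closed lines avoid the closing edge and use a link. Choose one of these lines, choose a link $\varepsilon_1$ which it uses, and discard the lines which use $\varepsilon_1$. At most $m$ lines are discarded, so we may carry out this process $\rho$ times. We obtain links $\varepsilon_1,\dots,\varepsilon_\rho$ and distinct closed lines $C_1,\dots,C_\rho$ such that $C_j$ uses $\varepsilon_j$ and avoids $\varepsilon_1,\dots,\varepsilon_{j-1}$.

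The closed walk $C_j$ contains a cycle through $\varepsilon_j$. Removing $\varepsilon_j$ from this cycle leaves a path $P_j$ in $\Gamma$ which joins the two ends of $\varepsilon_j$ and avoids $\varepsilon_1,\dots,\varepsilon_j$. The lines $C_j$ have no strand in common. Hence the paths $P_j$ have total length at most $m(2b+2D)\le8mb$.

We now encode $\pi$. Number the ladders from $1$ to $b$, in any of the $b!$ possible ways. Call the left arc of each ladder its first arc. The pairing, together with the numbering, is determined by
\begin{enumerate}[(i)]
\item the length of each ladder;
\item for each ladder, whether its arcs are matched in the same order or in opposite orders;
\item the name of the arc which begins at position $1$; and
\item the map $\varphi$ which sends each arc to the next arc, cyclically.
\end{enumerate}
There are at most $\binom{p-1}{b-1}2^b\cdot2b$ possibilities for (i)--(iii). Items (i) and (ii) describe the ladders as abstract graphs, and each value of $\varphi$ describes one link.

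For each of the $2b-\rho$ links which were not selected, record the value of $\varphi$. There are at most $(2b)^{2b-\rho}$ possibilities. For the selected link $\varepsilon_j$, which leaves the end of some arc $a$, record instead the path $P_j$. To do this, start at the vertex which contains the last position of $a$, and at each step name one of the four edge-ends of the current vertex. At the final vertex, name the one of its two positions at which $\varphi(a)$ begins. Go through the arcs in the order given by the numbering, and write down either this description or a single symbol meaning ``not selected''. The result is a word of length at most $8mb+2b$ in an alphabet of seven symbols. There are at most $K^b$ such words.

These records determine $\varphi$. Indeed, one repeatedly looks for a recorded path which can be traced by using rungs and links that are already known. Tracing it reveals one more link. As long as some selected link is unknown, the path $P_j$ with the largest unknown $j$ can be traced.

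We conclude that $b!$ times the number of pairings is at most $K^b\binom{p-1}{b-1}(2b)^{2b-\rho}$. Finally, $b!\ge(b/e)^b$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{key}}]
Lemmas~\ref{one} and \ref{count} give
\[
\sum_{\pi\ {\rm reduced}}|\tr W(\pi)|\le2^dM\sigma^p\sum_{b=1}^p\ \sum_{\rho}K^b\binom{p-1}{b-1}\Big(\frac bM\Big)^{b-\rho}.
\]
By Observation~\ref{short-cycles}, the index $\rho$ takes at most $2^b$ values, and $b-\rho\ge b/3-1$. Since $b\le p\le M$, it follows that $(b/M)^{b-\rho}\le M(b/M)^{b/3}$. Also, $\binom{p-1}{b-1}\le(ep/b)^b$. The sum is therefore at most
\[
2^dM^2\sigma^p\sum_{b=1}^p\big(L\,b^{-2/3}\big)^b,\qquad\text{where }L=K\,p\,M^{-1/3}.
\]
Each of the $p\le M$ terms in this sum is at most $\exp(L^{3/2})$.
\end{proof}

\section{Examples}\label{ex}

\begin{example}
When $p=3$, the only reduced pairing is $\{1,4\},\{2,5\},\{3,6\}$. The graph $\Gamma$ is a triangle in which every side is doubled. One of the sides contains the closing edge, so there are two rungs and two links. There is one ladder; it is short, and its arcs $\{1,2,3\}$ and $\{4,5,6\}$ are matched in the same order.
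\end{example}

\begin{example}
Let $s=11$ and let $d=2h$ be large. By Corollary~\ref{cor}, the generic ideal $\ann\Phi$ is generated by sextics, and the first $h-1$ modules in its resolution are those of a linear resolution. For $1\le i\le h$,
\[
b_i=\frac{(d+1-2i)\,(d+5)!}{120\,(i+5)(d+6-i)\,(i-1)!\,(d-i)!}.
\]
In particular, $b_1=\binom{d+5}{6}-\binom{d+4}{5}$, as the Hilbert function requires. The module $F_h$ is the only one which has generators in two different degrees.
\end{example}

\begin{example}\label{parity}
The index which is omitted from Corollary~\ref{cor} can be a true exception to (\ref{boij}). Let $d=2h+1$ with $h$ odd. By Observation~\ref{basic}.\ref{basic-a}, the pairing $\mathfrak t_{h+1}$ is an alternating form on $E_{h+1}$. Hence
\[
b_{h+1}\equiv e_{h+1}=\binom{2h+1+m}{h}\binom{m+h}{h}\pmod2.
\]
(For $d=3$, this is the familiar condition that a grade three Gorenstein ideal has an odd number of minimal generators. Compare also \cite{K}.) Let $m$ be even, and let $h=2^r-1-m$ for any $r$ with $2^r>m$. Then $h$ is odd, and $e_{h+1}=\binom{2^r+h}{h}\binom{2^r-1}{h}$ is odd by Lucas's Theorem. So, for each $s\equiv1\pmod4$, the Betti number $b_{(d+1)/2}$ is non-zero in the infinitely many embedding dimensions $d=2^{r+1}-s$. If $s\ge13$ and $r$ is large, then Corollary~\ref{cor} shows that this is the only index at which (\ref{boij}) fails.
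\end{example}

\begin{thebibliography}{99}

\bibitem{AFPRW} M. Aprodu, G. Farkas, \c{S}. Papadima, C. Raicu, and J. Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. {\bf 218} (2019), 657--720.

\bibitem{BY} Z. D. Bai and Y. Q. Yin, \emph{Limit of the smallest eigenvalue of a large dimensional sample covariance matrix}, Ann. Probab. {\bf 21} (1993), 1275--1294.

\bibitem{B} M. Boij, \emph{Betti numbers of compressed level algebras}, J. Pure Appl. Algebra {\bf 134} (1999), 111--131.

\bibitem{BDDR} M. Boij, E. De Negri, A. De Stefani, and M. E. Rossi, \emph{On the rate of generic Gorenstein $K$-algebras}, arXiv:2304.14842.

\bibitem{EK1} S. El Khoury and A. R. Kustin, \emph{Artinian Gorenstein algebras with linear resolutions}, J. Algebra {\bf 420} (2014), 402--474.

\bibitem{EK2} S. El Khoury and A. R. Kustin, \emph{The explicit minimal resolution constructed from a Macaulay inverse system}, arXiv preprint, August 2014.

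\bibitem{EK3} S. El Khoury and A. R. Kustin, \emph{The structure of Gorenstein-linear resolutions of Artinian algebras}, arXiv:1408.6733.

\bibitem{FS} O. N. Feldheim and S. Sodin, \emph{A universality result for the smallest eigenvalues of certain sample covariance matrices}, Geom. Funct. Anal. {\bf 20} (2010), 88--123.

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. {\bf 4} (1999), 341--450.

\bibitem{HS} A. Hirschowitz and C. Simpson, \emph{La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\mathbb P^n$}, Invent. Math. {\bf 126} (1996), 467--503.

\bibitem{I} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. {\bf 285} (1984), 337--378.

\bibitem{K} M. Kunte, \emph{Gorenstein modules of finite length}, arXiv:0807.2956.

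\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. {\bf 192} (2013), 569--606.

\bibitem{MM} J. Migliore and R. M. Mir\'o-Roig, \emph{On the minimal free resolution of $n+1$ general forms}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1--36; arXiv:math/0109179.

\bibitem{V1} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. {\bf 4} (2002), 363--404.

\bibitem{V2} C. Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos. Math. {\bf 141} (2005), 1163--1190.

\bibitem{W} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics {\bf 149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
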